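\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Favard type theorem on the unit circle\\ without the chain sequence condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Real numbers $c_n$ and non-zero real numbers $d_n$ determine, through
\[
 R_{n+1}(z)=\big[(1+ic_{n+1})z+(1-ic_{n+1})\big]R_n(z)-4d_{n+1}zR_{n-1}(z),
\]
a Hermitian moment functional. If $\{d_n\}$ is a positive chain sequence, this functional is known to be a probability measure on the unit circle whose mass at $z=1$ does not depend on $\{c_n\}$. We treat arbitrary $\{d_n\}$. The point $z=1$ is replaced by an explicit region around it, and we find the necessary and sufficient condition on $\{d_n\}$ for the functional to be a positive measure on the circle outside this region for every $\{c_n\}$. Every bounded positive sequence is covered. We also find the exact condition when finitely many exceptional points are allowed. For positive $d_n$ these points obey sharp product inequalities that do not involve $\{c_n\}$. The formula for the mass at $z=1$ is extended as well, and examples show the limits of the results.
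\end{abstract}

\noindent Keywords: Favard theorem, Para-orthogonal polynomials, Chain sequences, Continued fractions, Indefinite moment functionals.

\medskip
\noindent 2020 Mathematics Subject Classification: 42C05, 30B70, 47B36.

\section{Introduction}

Orthogonal polynomials on the unit circle $\CC$ (OPUC) are usually described by their Verblunsky coefficients, which run over the open unit disk $\D$; see Simon \cite{Si}. A second description, going back to Delsarte and Genin \cite{DG}, uses the three term recurrence formula
\begin{equation}\label{rec}
 R_{n+1}(z)=\beta_{n+1}(z)R_n(z)-4d_{n+1}zR_{n-1}(z),\quad n\ge1,
\end{equation}
where $\beta_n(z)=(1+ic_n)z+(1-ic_n)$, $R_0=1$ and $R_1=\beta_1$. Let $Q_n$ be the solution of \eqref{rec} with $Q_0=0$ and $Q_1=2d_1$.

Throughout, $c=\{c_n\}_{n\ge1}$ is a real sequence and $d=\{d_n\}_{n\ge1}$ is a sequence of non-zero real numbers. By \cite[Lemma 2.1]{BRS} there is a linear functional $\M$ on the Laurent polynomials with
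\begin{equation}\label{M}
 \M[1]=1,\quad \M[1-\zeta]=\frac{2d_1}{1+ic_1},\quad
 \M[\zeta^{-k}(1-\zeta)R_n(\zeta)]=0,\quad 1\le k\le n.
\end{equation}
These conditions determine $\M$, and $\M$ is Hermitian: $\M[\zeta^{-k}]=\overline{\M[\zeta^k]}$.

Recall that $d$ is a positive chain sequence if $d_n=(1-m_{n-1})m_n$ with $m_0=0$ and $0<m_n<1$; see Chihara \cite{Ch}. The following theorem is due to Castillo, Costa, Sri Ranga and Veronese \cite{CCRV}; see also Costa, Felix and Sri Ranga \cite{CFR}.

\medskip
\noindent{\bf Theorem A}
{\em Let $d$ be a positive chain sequence. For every real $c$, the functional $\M$ is given by a unique nontrivial probability measure on $\CC$. Its OPUC are multiples of $R_n-2(1-m_n)R_{n-1}$. Its mass at $z=1$ is $1-\lim Q_n(1)/R_n(1)$, which is the initial maximal parameter $M_0$ of $d$.}
\medskip

Bracciali, Sri Ranga and Swaminathan \cite{BRS} assumed only that $\{d_{n+1}\}_{n\ge1}$ is a positive chain sequence, and showed that $d_1^{-1}|1-\zeta|^2\M$ is then a positive measure. Ismail and Sri Ranga \cite{IR} derived this from a definite pencil of tridiagonal matrices. Outside the positive definite case, functionals with finitely many negative squares are described by the theory of Krein and Langer \cite{KL}, and Derevyagin and Simanek \cite{DS} studied the Szeg\H{o} recurrence with finitely many coefficients outside the disk. None of these results applies to a constant sequence $d_n>1/4$.

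The aim of this paper is to remove the chain sequence condition. With the principal square root, put
\[
 \ell(z)=\Big|\frac{\sqrt z-1}{\sqrt z+1}\Big|,\qquad \rho(r)=\frac{1+r^2}{1-r^2},\qquad 0\le r<1,
\]
\[
 K_r=\{z:\ell(z)\le r\}=\Big\{z:\ |z-1|\le\frac{2r}{1+r^2}\,(1+|z|)\Big\}.
\]
Thus $K_0=\{1\}$, and $\CC\setminus K_r$ is the arc where $\rho(r)\cos(\theta/2)<1$, $|\theta|\le\pi$. We call a functional $\LL$ {\em positive off $K_r$} if
\begin{equation}\label{rep}
 \LL[f]=\int_\CC f\,d\mu+\int_{K_r}f\,d\nu
\end{equation}
for all Laurent polynomials $f$, with a finite positive measure $\mu$ and a complex measure $\nu$. For a polynomial $p$ we write $|p|^2$ for the Laurent polynomial $p(\zeta)\overline{p(1/\bar\zeta)}$, and $(q\LL)[f]=\LL[qf]$.

Our main result, Theorem \ref{main}, says that {\em $\M$ is positive off $K_r$ for all $r>s$ and all real $c$ if and only if $d_1>0$ and $\{d_{n+1}/\rho(s)^2\}_{n\ge1}$ is a positive chain sequence.} The earlier results belong to the case $s=0$, while every bounded positive $d$ satisfies the condition for some $s<1$. The theorem also gives the exact condition for some $|p|^2\M$ to be positive off $K_r$. Theorem \ref{weyl} gives sharp bounds for the zeros of $p$, and Theorem \ref{finite} extends the formula for the mass at $z=1$. As in Theorem A, the sequence $c$ is unrestricted. We do not give a criterion for one fixed pair $(c,d)$.

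Several ideas are borrowed. The passage from quadrature formulas to a measure follows \cite{CCRV}. Lemma \ref{wall} is a form of Wall's argument for positive definite continued fractions \cite{Wa}, and the inequalities in Lemma \ref{count} are modelled on those of Weyl \cite{We}. Removing exceptional points by a factor $|p|^2$ is the device of definitizing polynomials, whose local theory is due to Jonas \cite{Jo}. Lemma \ref{inv} is a version, uniform over families, of the stability of local generalized Nevanlinna functions under inversion \cite{AJ}.

\section{Preliminary results on the zeros}

We have $R_n(0)\ne0$ and $Q_nR_{n-1}-Q_{n-1}R_n=2^{2n-1}d_1\cdots d_nz^{n-1}$. Hence $R_n$ is prime to $Q_n$ and to $R_{n-1}$, and there is a formal power series $E$ with $E-Q_n/R_n=O(z^n)$. For a functional $\LL$ put $F_\LL(z)=\LL[1]+2\sum_{k\ge1}\LL[\zeta^{-k}]z^k$. By \cite[Section 2]{BRS},
\begin{equation}\label{F}
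 F(z):=F_\M(z)=\frac{1+z-2zE(z)}{1-z}.
\end{equation}
If $E_k$ is the series belonging to $\{c_n,d_n\}_{n\ge k}$, then $E_1=E$ and
\begin{equation}\label{strip}
 E_k=\frac{2d_k}{\beta_k-2zE_{k+1}}.
\end{equation}

\begin{lema}\label{nec}
Let $q=|p|^2\not\equiv0$ and let $q\M$ be positive off $K_r$. Then $E$ and $F$ continue meromorphically to $\D\setminus K_r$, with poles only at zeros of $q$, and
\[
 \lim_{t\uparrow1}(1-t)q(t\zeta)F(t\zeta)\ge0,\qquad \zeta\in\CC\setminus K_r.
\]
The restriction to $\CC\setminus K_r$ of the measure $\mu$ in \eqref{rep} is unique.
\end{lema}

\begin{proof}
The difference $F_{q\M}-qF$ is a Laurent polynomial, as one checks for $q=\zeta^{\pm1}$. Also $F_{q\M}(z)=\int\frac{\zeta+z}{\zeta-z}\,d(\mu+\nu)$ near $0$. This gives the continuation, and the limit equals $2\mu(\{\zeta\})$. The difference of two representing measures has a Cauchy transform that vanishes near $0$ and $\infty$, hence off $\CC\cup K_r$. So that difference vanishes off $K_r$.
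\end{proof}

We use the variables $x$ and $y$ given by
\[
 z=\frac{x+i}{x-i}=\Big(\frac{1+iy}{1-iy}\Big)^2,\qquad x=\frac{1-y^2}{2y}.
\]
Each $x\neq\pm i$ comes from two values $y$ and $-1/y$, and $\ell(z)=|y|$ for the one with $|y|\le1$. The disk $\D$ corresponds to $\im x<0$, that is, to $\im y>0$. For $0<r<1$ the exterior of $K_r$ corresponds to the interior $\Omega_r$ of an ellipse with foci $\pm i$ in the $x$-plane. We write $\Omega_r^-$ for its open lower half. Note that $\Omega_r$ shrinks as $r$ grows.

For fixed $n$ define the real rational functions $g_k=g_{k,n}$ by
\[
 g_{n+1}=0,\qquad g_k(x)=\frac1{x-c_k-d_{k+1}(1+x^2)g_{k+1}(x)} .
\]
Then $Q_n/R_n=d_1(x-i)g_1$. The denominator of $g_1$ is $P_n=2^{-n}(x-i)^nR_n$, where $P_k=(x-c_k)P_{k-1}-d_k(1+x^2)P_{k-2}$, $P_0=1$ and $P_{-1}=0$.

Call the data $(n;c_1,\dots,c_n)$ {\em regular} if $R_n(1)\ne0$ and all finite poles of $g_1,\dots,g_n$ are simple. The number $R_n(1)$ does not depend on $c$, and it is non-zero for at least one of any two consecutive $n$. Since $P_n$ and $P_{n-1}$ are coprime, the zeros of $P_n$ are simple for all but finitely many values of $c_n$. The same holds for the denominators of the other $g_k$. So if $R_n(1)\ne0$, an arbitrarily small change of $c_n$ makes the data regular.

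For regular data, let $z_j$ be the zeros of $R_n$ and $x_j$ the corresponding points. Write
\[
 d_1g_1(x)=\sum_{j=1}^n\frac{\lambda_j}{x-x_j},\qquad
 \M_n[f]=\Big(1-\sum_{j=1}^n\lambda_j\Big)f(1)+\sum_{j=1}^n\lambda_jf(z_j),
\]
where $\lambda_j\ne0$. From $\frac{z_j+z}{z_j-z}=i\big(x-\frac{1+x^2}{x-x_j}\big)$ we get
\begin{equation}\label{Fn}
 F_{\M_n}=i\big[x-(1+x^2)d_1g_1\big]=\frac{1+z-2zQ_n/R_n}{1-z}.
\end{equation}
Hence the Hermitian functionals $\M_n$ and $\M$ agree on $\zeta^k$ for $|k|\le n$. When $c$ is given, we consider only those $n$ with $R_n(1)\neq0$, and we alter $c_n$, if necessary, in forming $R_n$ and $\M_n$. Then $\M_n$ and $\M$ still agree for $|k|<n$.

A pole of a real rational function is {\em positive} if it is real and simple with positive residue. A simple pole is {\em exceptional} if it lies in the lower half-plane, or is real with negative residue. A zero $z_j$ of $R_n$ is exceptional if $x_j$ is an exceptional pole of $d_1g_1$. Such zeros lie in $\overline\D$.

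Let $\eps_k=\operatorname{sgn}(d_1\cdots d_k)$. Consider the $n\times n$ matrices $\bS=\operatorname{diag}(\eps_k)$ and $\mathbf C=\operatorname{diag}(\eps_kc_k)$, and the Jacobi matrix $\bJ=\bJ_n$ with zero diagonal and off-diagonal entries $|d_2|^{1/2},\dots,|d_n|^{1/2}$. The tridiagonal matrix
\[
 L(y)=y^{-1}(\bS-\bJ)-y(\bS+\bJ)-2\mathbf C
\]
has diagonal entries $2\eps_k(x-c_k)$, and its off-diagonal entries have squares $4|d_{k+1}|(1+x^2)$. Therefore
\begin{equation}\label{res}
 d_1g_1(x)=2|d_1|\,\langle L(y)^{-1}e_1,e_1\rangle .
\end{equation}

We recall some standard facts \cite{Ch,Wa}. If all $d_{k+1}$ are positive, then $\{d_{k+1}/\rho^2\}_{k\ge1}$ is a positive chain sequence if and only if $\|\bJ_n\|\le\rho$ for all $n$. If $d$ is bounded, let $\bJ_\infty$ be the infinite Jacobi matrix and define $r_k,r_\infty\in[0,1)$ by
\[
 \rho(r_k)=\max\{1,\lim_{n\to\infty}\xi_{n,k}\},\qquad
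 \rho(r_\infty)=\max\{1,\max\sigma_{\rm ess}(\bJ_\infty)\},
\]
where $\xi_{n,k}$ is the $k$-th largest eigenvalue of $\bJ_n$. The $\xi_{n,k}$ increase with $n$, and $r_k\downarrow r_\infty$. For $r_k>r_\infty$, the number $\rho(r_k)$ is the $k$-th largest eigenvalue of $\bJ_\infty$. If $d_n>0$ for large $n$, then $r_\infty$ is the infimum of those $r$ for which a tail of $\{d_n/\rho(r)^2\}$ is a positive chain sequence.

\begin{lema}\label{wall}
Let $0<s<1$, let $\{d_k/\rho(s)^2\}_{k>N}$ be a positive chain sequence and let $n\ge N$. Then $g_N$ has only positive poles in $\Omega_s$, and $\im g_N>0$ in $\Omega_s^-$.
\end{lema}

\begin{proof}
After shifting indices we may take $N=1$ and $d_1=1$, so that $\bS=\bI$. For $\im y>0$ and $s<|y|\le1$,
\[
 \im L(y)=-\frac{\im y}{|y|^2}\big[(1+|y|^2)\bI-(1-|y|^2)\bJ\big]<0 .
\]
So $L(y)$ is invertible and $\im g_1>0$ by \eqref{res}. This also forces the real poles in $\Omega_s$ to be positive.
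\end{proof}

Let $\kappa_n$ be the number of negative eigenvalues of $\bS-\bJ_n$. It does not depend on $c$.

\begin{lema}\label{count}
For regular data, $R_n$ has exactly $\kappa_n$ exceptional zeros. If $d$ is positive and bounded, any $k$ of them, say $z_1,\dots,z_k$, satisfy
\[
 \ell(z_1)\cdots\ell(z_k)\le r_1\cdots r_k .
\]
\end{lema}

\begin{proof}
The matrices $\bS\pm\bJ$ are unitarily equivalent and have determinant $\pm2^{-n}R_n(1)\ne0$. So the Hermitian form
\[
 [(v,u),(v',u')]=\langle(\bS-\bJ)v,v'\rangle+\langle(\bS+\bJ)u,u'\rangle
\]
on $\mathbb C^{2n}$ is nondegenerate, with $2\kappa_n$ negative squares.

The matrix $L(y)$ is singular at the $2n$ distinct points $y$ that correspond to $x_1,\dots,x_n$. For each of them choose $v\ne0$ with $L(y)v=0$, real if $y$ is real, and put $\hat v=(v,yv)$. These vectors are eigenvectors of the companion matrix of $yL(y)$, so they form a basis. For two of them,
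\[
 0=\langle(L(y)-L(\bar y'))v,v'\rangle=\frac{\bar y'-y}{y\bar y'}\,[\hat v,\hat v'] .
\]
Thus $[\hat v,\hat v']=0$ unless $y=\bar y'$. For a real $y$ corresponding to $x_j$ we have $\langle L'(y)v,v\rangle=-y^{-2}[\hat v,\hat v]$ and $dx/dy=-(1+y^2)/(2y^2)$. Taking residues in \eqref{res} gives
\[
 \lambda_j=|d_1|(1+y^2)\langle v,e_1\rangle^2/[\hat v,\hat v].
\]
So a real $y$ contributes one square with the sign of $\lambda_j$. A non-real pair $y,\bar y$ contributes one square of each sign. Each exceptional zero therefore accounts for two negative squares, and the first claim follows.

Now let $\bS=\bI$. For $j\le k$ take the value $y_j$ with $|y_j|=\ell(z_j)$, so that $\im y_j\ge0$. Let $V$ be the $n\times k$ matrix whose columns are the corresponding vectors $v$. Put $Y=\operatorname{diag}(y_j)$ and $X=V^*(\bI+\bJ)V$. The Gram matrix of the $k$ vectors $\hat v$ is diagonal with non-positive entries. This means
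\begin{equation}\label{stein}
 Y^*XY\le X-2V^*V=V^*(\bJ-\bI)V .
\end{equation}
The diagonal entries of \eqref{stein} show that $|y_j|<1$. Iterating \eqref{stein} then gives $X\ge2\sum_{m\ge0}(VY^m)^*VY^m$. This sum is positive definite, because the $y_j$ are distinct and no column of $V$ is zero. So $X>0$ and $V$ is injective.

Let $t_1\ge\dots\ge t_k$ be the eigenvalues of the compression of $\bJ$ to the range of $V$. By \eqref{stein} and interlacing, $1<t_j\le\xi_{n,j}\le\rho(r_j)$. Taking determinants in \eqref{stein},
\[
 \prod_{j=1}^k|y_j|^2\le\frac{\det V^*(\bJ-\bI)V}{\det V^*(\bJ+\bI)V}
 =\prod_{j=1}^k\frac{t_j-1}{t_j+1}\le\prod_{j=1}^kr_j^2 .\qedhere
\]
\end{proof}

\section{Some uniform boundedness properties}

The weights $\lambda_j$ need not be positive or bounded, so Helly's theorem cannot be applied to $\M_n$ directly. This section provides a substitute.

A family of real rational functions $H$ is {\em tame} in $\Omega_r$ if all their poles in $\Omega_r$ are positive and $|H(x)\im x|$ is bounded on each compact subset of $\Omega_r$. All bounds for a family are understood to be uniform over its members.

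\begin{lema}\label{cauchy}
Let $D$ be an open disk centred on the real axis, or one of the sets $\Omega_r$, and let $Z\subset D$ be compact. There is $\gamma=\gamma(D,Z)$ with the following property. If a real rational function $H$ has only positive poles in $D$ and $|H|\le A/|\im x|$ on $\partial D$, then its residues in $Z$ have sum at most $\gamma A$, and $|H|\le\gamma A/|\im x|$ on $Z$.
\end{lema}

\begin{proof}
Let $D\cap\mathbb R=(a,b)$ and $\chi(x)=(x-a)(b-x)$. On $\partial D$ the function $\chi H$ is bounded by a constant times $A$. Its residues $b_j$ at its poles $t_j\in D$ are positive, and
\[
 \sum b_j=\frac1{2\pi i}\oint_{\partial D}\chi H\,dt,\qquad
 \chi(x)H(x)=\sum\frac{b_j}{x-t_j}+\frac1{2\pi i}\oint_{\partial D}\frac{\chi(t)H(t)}{t-x}\,dt .
\]
Both claims follow, since $|x-t_j|\ge|\im x|$.
\end{proof}

\begin{lema}\label{dec}
Consider a family of real rational functions $H$ with only positive poles $t_j$ in $\Omega_r$, with residues $b_j$.

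{\rm(a)} If the family is tame in $\Omega_r$ and $r<s<1$, then $H=\sum_{t_j\in\Omega_s}b_j/(x-t_j)+a_H$, where $\sum_{t_j\in\Omega_s} b_j$ is bounded and $a_H$ is bounded on compact subsets of $\Omega_s$.

{\rm(b)} The family is tame in $\Omega_r$ if and only if $H(-i)$ is bounded and $\im H$ is bounded below on $\Omega_s^-$ for each $s\in(r,1)$.
\end{lema}

\begin{proof}
(a) The bound on the residues comes from Lemma \ref{cauchy} for an intermediate ellipse. The function $a_H$ is analytic in $\Omega_s$ and is $O(1/|\im x|)$ there. The mean value inequality for the subharmonic function $|a_H|^{1/2}$ over disks gives the local bound.

(b) Necessity follows from (a), used on an intermediate ellipse. For sufficiency, map $\Omega_s^-$ conformally onto $\D$ by $\varphi$, with $\varphi(-i)=0$. The Herglotz representation gives $|H|\le A/(1-|\varphi|)$. By reflection, $\varphi$ extends conformally across $\Omega_s\cap\mathbb R$. Hence $1-|\varphi(x)|\ge{\rm const}\,|\im x|$ on $\Omega_{s'}^-$ for each $s'>s$.
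\end{proof}

\begin{lema}\label{inv}
Consider a family that is tame in $\Omega_r$ and satisfies $|H(-i)|\ge a>0$.

{\rm(a)} For each $s\in(r,1)$, the number of exceptional poles of $-1/H$ in $\Omega_s$ is bounded.

{\rm(b)} Let $p_H$ be real polynomials, uniformly bounded on $\Omega_r$, such that $W=-p_H/H$ has only positive poles in $\Omega_r$. Then the functions $W$ form a tame family in $\Omega_r$.
\end{lema}

\begin{proof}
(a) Suppose that the number tends to infinity along a sequence $H_n$. We may assume that $H_n\to H_\infty$ locally uniformly in $\Omega_r^-$, where $H_\infty(-i)\ne0$. There is a point $x_0\in\overline{\Omega}_s$ such that the number is unbounded in each neighbourhood of $x_0$. By Hurwitz's theorem $x_0$ is real. Take a disk $D=\{|x-x_0|<4\eta\}$ with closure in $\Omega_r$.

Fix $m$. For infinitely many $n$ we can choose $m$ exceptional poles $t_1,\dots,t_m$ of $-1/H_n$ within distance $\eta$ of $x_0$. Put $q=\prod(x-t_j)(x-\bar t_j)$. At a real $t_j$ we have $H_n'(t_j)>0$, so $H_n/q$ has only positive poles in $D$. Moreover $|q|\ge(3\eta)^{2m}$ on $\partial D$, and $|q|\le(2\eta)^{2m}$ for $|x-x_0|\le\eta$. Lemma \ref{cauchy}, applied to $H_n/q$, yields
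\[
 |H_n(x)|\le A\,(2/3)^{2m}/|\im x|,\qquad |x-x_0|\le\eta,
\]
with $A$ independent of $m$ and $n$. Letting $n\to\infty$ and then $m\to\infty$ gives $H_\infty\equiv0$, a contradiction.

(b) The values $W(-i)$ are bounded. Let $r<s<s'<1$. By Lemma \ref{dec}(b) it suffices to bound $\im W$ from below on $\Omega_{s'}^-$. Suppose instead that $\im W_n<-n$ at some point of $\Omega_{s'}^-$, for each $n$.

The function $\im W_n$ is harmonic in $\Omega_r^-$, and its lower limit at each real point of $\Omega_r$ is non-negative. By the minimum principle, no component of $\{x\in\Omega_r^-:\im W_n<-n\}$ is contained in $\Omega_s$. So there is an arc $\Gamma_n$ in the lower half-plane that crosses $U=\Omega_s^-\setminus\overline\Omega_{s'}$ from $\partial\Omega_{s'}$ to $\partial\Omega_s$, and on which $|H_n|\le A/n$.

Choose $B>0$ with $\im H+B\ge1$ on $\Omega_s^-$, and put $\Phi_n=H_n/(H_n+iB)$. Then $|\Phi_n|\le\min\{|H_n|,1+B\}$ on $\Omega_s^-$, and $|\Phi_n(-i)|\ge a/(a+B)$.

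We finish as in Koebe's lemma. In the variable $\log y$ the set $U$ is a rectangle, and $\Gamma_n$ joins its vertical sides. Each point of $U\setminus\Gamma_n$ is separated by $\Gamma_n$ from one horizontal side. Let $\omega>0$ be the smaller of the harmonic measures in $U$ of the two horizontal sides. The maximum principle gives $|\Phi_n|\le(1+B)(A/n)^{\omega}$ in $U$ for $n>A$. So $\Phi_n\to0$ in $U$, and by Vitali's theorem in all of $\Omega_s^-$. This is false at $-i$.
\end{proof}

\begin{lema}\label{tame}
Let $d$ be bounded, let $\eps_k=1$ for all large $k$, and let $r_\infty<r<1$. As the data run over all regular data with $n$ large, the number of exceptional poles $x_j$ of $d_1g_1$ in $\Omega_r$ is bounded. If $q=\prod(x-x_j)(x-\bar x_j)$ is the product over these poles, the functions $q\,d_1g_1$ form a tame family in $\Omega_r$.
\end{lema}

\begin{proof}
Choose $s\in(r_\infty,r)$ and $N$ such that $\eps_k=1$ for $k\ge N$ and $\{d_k/\rho(s)^2\}_{k>N}$ is a positive chain sequence. Let $n\ge N$. On a fixed disk about $-i$ we have $|x-c_k|\ge1/2$ and $|d_k(1+x^2)|\le1/16$ for all $k$. Downward induction gives $|g_k|\le4$ there. So all poles of all $g_k$ keep a fixed distance from $-i$.

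We prove the two assertions for $G_k=\eps_kg_k$ in place of $d_1g_1$, for all $r\in(s,1)$, by downward induction on $k$. For $k=N$ they follow from Lemmas \ref{wall} and \ref{dec}(b).

Assume them for $k+1$. Take $s<r'<r$, and let $q'$ be the polynomial belonging to $G_{k+1}$ and $\Omega_{r'}$. The functions
\[
 H=\frac{|d_{k+1}|(1+x^2)\,q'G_{k+1}-\eps_k(x-c_k)\,q'}{|c_k+i|}=-\frac{q'}{|c_k+i|\,G_k}
\]
form a tame family in $\Omega_{r'}$, and $|H(-i)|=|q'(-i)|$ is bounded away from zero. The zeros of $q'$ are poles of $G_{k+1}$, hence zeros of $G_k$. So every exceptional pole of $G_k$ is an exceptional pole of $-1/H$. By Lemma \ref{inv}(a), their number in $\Omega_r$ is bounded.

Let $q$ be the corresponding product. Then $qG_k=-qq'/(|c_k+i|H)$ has only positive poles in $\Omega_r$. Lemma \ref{inv}(b), applied in $\Omega_r$, completes the induction. Finally, $d_1g_1=|d_1|G_1$.
\end{proof}

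\section{The associated measure on an arc}

We can now pass to the limit in the quadrature formulas.

\begin{lema}\label{limit}
Let $d$ be bounded, let $\eps_k=1$ for all large $k$, and let $r_\infty<r'<r<1$. Fix $c$, and let $p_n$ be the monic polynomial whose zeros are the exceptional zeros of $R_n$ outside $K_{r'}$. If $p_n$ has constant degree and tends to $p$ along a subsequence, then $|p|^2\M$ is positive off $K_r$.
\end{lema}

\begin{proof}
Let $h=\deg p$, and let $q$ be the polynomial of Lemma \ref{tame} for $\Omega_{r'}$. A direct computation gives
\[
 |p_n|^2(z)=\frac{A_n\,q(x)}{(1+x^2)^{h}},\qquad A_n=\prod\frac4{|x_j-i|^2}\in(0,4^h],
\]
where the product runs over the $h$ exceptional poles. Take $r'<r''<r$. By Lemmas \ref{tame} and \ref{dec}(a),
\[
 q\,d_1g_1=\sum_{x_j\in\Omega_{r''}}\frac{\lambda_jq(x_j)}{x-x_j}+a_n(x).
\]
Here the non-zero terms have real $x_j$ and positive numerators with bounded sum, and $a_n$ is bounded on $\partial\Omega_r$.

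For a Laurent polynomial $f$ put $\phi(x)=A_nf(z)/(1+x^2)^h$. Then $q\phi=|p_n|^2f$, and $\phi$ has poles only at $\pm i$. Outside $\Omega_r$, the function $a_n\phi$ has residue $\lambda_jq(x_j)\phi(x_j)$ at each $x_j\notin\Omega_{r''}$. Its residue at infinity is
\[
 -|p_n(1)|^2f(1)\sum_{j=1}^n\lambda_j+\phi(\infty)\sum_{x_j\in\Omega_{r''}}\lambda_jq(x_j).
\]
The residue theorem therefore gives
\[
 \M_n[|p_n|^2f]=|p_n(1)|^2f(1)+\sum_{x_j\in\Omega_{r''}}\lambda_jq(x_j)\big[\phi(x_j)-\phi(\infty)\big]
 -\frac1{2\pi i}\oint_{\partial\Omega_r}a_n\phi\,dx .
\]
Note that $\phi(\infty)$ is $f(1)$ if $h=0$ and is zero otherwise. So the right side has the form \eqref{rep}, with a positive measure $\mu_n$ on $\CC$ and a measure $\nu_n$ on $\{1\}\cup\partial K_r$, both of bounded total variation. The left side tends to $\M[|p|^2f]$. A weak-$*$ convergent subsequence of $(\mu_n,\nu_n)$ gives the result.
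\end{proof}

\begin{theo}\label{main}
Let $d$ be any sequence of non-zero real numbers, and let $0\le s<1$.

{\rm(i)} The functional $\M$ is positive off $K_r$ for every $r\in(s,1)$ and every real $c$ if and only if $d_1>0$ and $\{d_{n+1}/\rho(s)^2\}_{n\ge1}$ is a positive chain sequence. For each $c$, the measures $\mu$ in \eqref{rep} then agree off the sets $K_r$ and define a unique positive measure on the arc $\CC\setminus K_s$.

{\rm(ii)} The following statements are equivalent.
\begin{itemize}
\item For every $r\in(s,1)$ and every real $c$ there is a polynomial $p\not\equiv0$ such that $|p|^2\M$ is positive off $K_r$.
\item The sequence $d$ is bounded, $d_1\cdots d_n>0$ for all large $n$, and $r_\infty\le s$.
\end{itemize}
In that case the degree of $p$ can be bounded in terms of $d$ and $r$ alone.
\end{theo}

\begin{proof}
{\em Sufficiency.} Take $s<r'<r$. In case (ii), Lemma \ref{tame} bounds the degrees of the polynomials $p_n$ independently of $c$. Their zeros lie in $\overline\D$, so a subsequence converges and Lemma \ref{limit} applies. In case (i), Lemma \ref{wall} with $N=1$ shows that $p_n=1$. Uniqueness was proved in Lemma \ref{nec}.

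\medskip
{\em Necessity of the sign conditions.} Fix $r$. Let $\mathcal S$ be a finite or infinite set of indices $m$ with $\eps_m=-1$, no two of them consecutive. We construct $c$ such that $|p|^2\M$ can be positive off $K_r$ only if $p$ has at least $\#\mathcal S$ zeros. This shows that (i) requires $\eps_m=1$ for all $m$, and that (ii) requires $\eps_m=1$ for all large $m$.

For $m\in\mathcal S$ choose disjoint closed disks $D_m\subset\Omega_r\cap\{0<|x|<1/2\}$ with real centres $c_m$, accumulating at most at $0$. Put $D_k=\emptyset$ for $k\notin\mathcal S$. Choose the remaining $c_k$ so large that, for every $k$,
\[
 |d_{k+1}(1+x^2)|\le\tfrac18|x-c_k|\,|x-c_{k+1}|
\]
at all points of $\Omega_r$ not interior to $D_k$ or $D_{k+1}$. This is possible because one of the indices $k,k+1$ lies outside $\mathcal S$.

By Worpitzky's theorem \cite{Wa}, $g_{k,n}$ converges uniformly, as $n\to\infty$, on $\Omega_r$ minus the interiors of the disks $D_m$ with $m\ge k$. The limit $g_{k,\infty}$ is bounded there by $2/|x-c_k|$. The same theorem, applied to the reversed fraction, shows that $P_{m-1}\ne0$ and $|P_{m-2}/P_{m-1}|\le2/|x-c_{m-1}|$ on $D_m$ for $m\geq2$. The determinant formula for continued fractions gives
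\[
 d_1g_{1,\infty}=d_1g_{1,m-1}+\frac{d_1\cdots d_m(1+x^2)^{m-1}}{P_{m-1}^2\,\Delta_m},
\]
\[
 \Delta_m=x-c_m-(1+x^2)\Big(d_m\frac{P_{m-2}}{P_{m-1}}+d_{m+1}\,g_{m+1,\infty}\Big).
\]
This continues $g_{1,\infty}$ meromorphically into $D_m$.

On $\partial D_m$ we have $|\Delta_m-(x-c_m)|\le\frac12|x-c_m|$. So $\Delta_m$ has exactly one zero in $D_m$. This zero is real and simple, and $\Delta_m$ increases through it. Thus $d_1g_{1,\infty}$ has a real pole in $D_m$ whose residue has the sign of $\eps_m=-1$.

By \eqref{Fn} and the uniform convergence near $-i$, the function $i[x-(1+x^2)d_1g_{1,\infty}]$ is the continuation of $F$. At the corresponding point $\zeta_m\in\CC\setminus K_r$ we therefore have $\lim_{t\uparrow1}(1-t)F(t\zeta_m)<0$. Lemma \ref{nec} forces $p(\zeta_m)=0$.

\medskip
{\em Necessity of the size conditions.} We now know that $\eps_k=1$ for $k\ge N$, with $N=1$ in case (i). Take $c=0$. Let $\psi$ be a symmetric probability measure of orthogonality for the Jacobi matrix with zero diagonal and off-diagonal entries $d_{N+1}^{1/2},d_{N+2}^{1/2},\dots$. Its Stieltjes continued fraction shows that, as formal series,
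\begin{equation}\label{czero}
 E_N(z)=\frac{2d_N}{1+z}\int\frac{d\psi(t)}{1-t^2\tau},\qquad \tau=\frac{4z}{(1+z)^2}.
\end{equation}
By Lemma \ref{nec} and \eqref{strip}, $E_N$ is meromorphic in $\D\setminus K_r$. In particular the series converges near $0$, so $\psi$ has compact support and $d$ is bounded.

The map $z\mapsto\tau$ is conformal on $\D$ and sends $z\in(0,1)$ to $\rho(\ell(z))^{-2}$. By Stieltjes inversion, every point of $\operatorname{supp}\psi$ above $\rho(r)$ is isolated and produces a pole of $E_N$ in $\D\setminus K_r$. Hence $r_\infty\le r$. In case (i) there are no such poles, so $\|\bJ_\infty\|\le\rho(r)$. Letting $r\downarrow s$ completes the proof.
\end{proof}

For positive $d$, part (i) needs no factor $p$ when $r>r_1$, and part (ii) gives no factor for general $c$ when $r<r_\infty$. The next theorem describes the range in between.

\begin{theo}\label{weyl}
Let $d$ be positive and bounded. For every real $c$ there are points $w_j\in\overline\D$, with $\ell(w_1)\ge\ell(w_2)\ge\cdots$ and
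\begin{equation}\label{prod}
 \ell(w_1)\cdots\ell(w_k)\le r_1\cdots r_k,\qquad k\ge1,
\end{equation}
such that for each $r\in(r_\infty,1)$ the functional $|p|^2\M$ is positive off $K_r$, where $p(\zeta)=\prod_{\ell(w_j)\ge r}(\zeta-w_j)$. For $c=0$, any such points satisfy $\ell(w_k)=r_k$ whenever $r_k>r_\infty$. Thus \eqref{prod} is sharp for every $d$ and all these $k$.
\end{theo}

\begin{proof}
List the exceptional zeros of $R_n$ by decreasing $\ell$, and continue the list with ones. Along a diagonal subsequence, the $j$-th entry converges to a point $w_j$ for each $j$. Lemma \ref{count} gives \eqref{prod}. Hence $\lim\ell(w_k)\le r_\infty$, and $p$ is a finite product.

Choose $r'\in(r_\infty,r)$ such that no $\ell(w_j)$ lies in $[r',r)$. Then the polynomials $p_n$ of Lemma \ref{limit} tend to $p$, and that lemma applies.

For $c=0$, formula \eqref{czero} with $N=1$ gives $E$ a pole at $\big((1-r_j)/(1+r_j)\big)^2$ for each $r_j>r_\infty$. These poles are distinct, and by Lemma \ref{nec} they occur among the $w_j$. So $\ell(w_j)\ge r_j$ for these $j$, and \eqref{prod} forces equality.
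\end{proof}

\begin{coro}
Let $d_n>0$ and $d_n\to1/4$. Then $r_\infty=0$, and for every real $c$
\[
 \sum_j\frac{|1-w_j|}{\sqrt{|w_j|}}\le2\sum_{n\ge2}\big(2\sqrt{d_n}-1\big)_+ .
\]
\end{coro}

\begin{proof}
The essential spectrum of $\bJ_\infty$ is $[-1,1]$, so $r_\infty=0$. We use the following theorem of Laptev, Loss and Schimmer \cite{LLS}. If a doubly infinite Jacobi matrix has zero diagonal and positive off-diagonal entries $a_n\to1$, then its eigenvalues $t$ outside $[-2,2]$ satisfy $\sum\sqrt{t^2-4}\le4\sum(a_n-1)_+$.

Extend $2\bJ_\infty$ by entries $a_n=1$. The min-max principle and the symmetry of the spectrum give $\sum_j\Psi(r_j)\le\sum_{n\geq2}(2\sqrt{d_n}-1)_+$, where $\Psi(r)=\sqrt{\rho(r)^2-1}=2r/(1-r^2)$. The function $\Psi(e^t)$ is increasing and convex. So \eqref{prod} implies $\sum\Psi(\ell(w_j))\le\sum\Psi(r_j)$, by \cite{We}. Finally, $|1-z|/\sqrt{|z|}=4|y|/|1+y^2|\le2\Psi(\ell(z))$.
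\end{proof}

\section{The orthogonal polynomials and the mass at $z=1$}

The formula for the orthogonal polynomials in Theorem A is algebraic, and the argument of \cite[Section 5]{CCRV} applies to every $d$. By \eqref{M}, the number $\widehat\gamma_n=\M[\zeta^{-k}R_n]$ is the same for $k=0,\dots,n$. Hence
\[
 \M\big[\zeta^{-k}(\widehat\gamma_{n-1}R_n-\widehat\gamma_nR_{n-1})\big]=0,\qquad 0\le k<n .
\]
From \eqref{rec} and \eqref{M} we get $\widehat\gamma_0=1$, $\widehat\gamma_1=2(1-d_1)$ and $\widehat\gamma_{n+1}=2\widehat\gamma_n-4d_{n+1}\widehat\gamma_{n-1}$. So $R_n-2(1-m_n)R_{n-1}$ is orthogonal with respect to $\M$ as long as the recursion $m_0=0$, $m_n=d_n/(1-m_{n-1})$ is defined.

We now determine when the region $K_r$ can be dispensed with altogether. The numbers $\kappa_n$ do not decrease. Put $\kappa=\lim\kappa_n$.

Then $\kappa<\infty$ if and only if $d_1\cdots d_n>0$ for large $n$ and a tail of $d$ is a positive chain sequence. Indeed, this condition says that deleting finitely many initial rows and columns makes the infinite matrix $\bS-\bJ$ non-negative. If no such deletion does, there are infinitely many negative vectors with mutually non-adjacent supports.

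Part (a) below is the kind of statement familiar from \cite{KL}. The point is that both the degree and the mass are read off from $d$ alone.

\begin{theo}\label{finite}
Let $d$ be any sequence of non-zero real numbers, and let $c$ be real.

{\rm(a)} The least degree of a polynomial $p\not\equiv0$ for which $|(1-\zeta)p|^2\M$ is a positive measure on $\CC$ equals $\kappa$. If $\kappa=\infty$, there is no such polynomial.

{\rm(b)} If $\kappa<\infty$, then $M=1-\lim Q_n(1)/R_n(1)$ exists in $\mathbb R\cup\{\infty\}$ and does not depend on $c$. If $M$ is finite, a polynomial $p$ of least degree in {\rm(a)} satisfies $p(1)\ne0$ and
\[
 \M[|p|^2f]=\int_\CC f\,d\mu+M\,|p(1)|^2f(1),
\]
where $\mu$ is a finite positive measure with no mass at $1$. If $M=\infty$, no $p$ with $p(1)\ne0$ makes $|p|^2\M$ a complex measure on $\CC$.
\end{theo}

\begin{proof}
(a) Let $R_n(1)\ne0$, and consider the Hermitian form $f\mapsto\M[|(1-\zeta)f|^2]$ on polynomials of degree less than $n$. For regular data it equals
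\[
 \sum_{j=1}^n\lambda_j(1-z_j)(1-z_j^{-1})f(z_j)\overline{f(1/\bar z_j)} .
\]
By Lemma \ref{count} it then has $\kappa_n$ negative squares. Since $\lambda_j(1-z_j)$ is the residue of $Q_n/R_n$ at $z_j$, the form is the sum of the residues of $(1-z^{-1})|f|^2Q_n/R_n$ at the zeros of $R_n$. By continuity this description holds for every $c$. It shows that the form is nondegenerate, because $z(z-1)Q_n$ is prime to $R_n$. So the form has $\kappa_n$ negative squares for every $c$.

If $|(1-\zeta)p|^2\M$ is positive, the form is non-negative on the multiples of $p$. These have codimension at most $\deg p$, so $\kappa\le\deg p$.

Conversely, let $\kappa<\infty$, and let $p_n$ be the monic polynomial whose zeros are all the exceptional zeros of $R_n$. It has degree $\kappa$ for large $n$, and $|(1-\zeta)p_n|^2\M_n$ is a positive measure on $\CC$ of bounded mass. A convergent subsequence gives the required $p$.

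(b) Choose $N$ such that $\{d_n\}_{n\ge N}$ is a positive chain sequence. By Theorem A and \eqref{F}, the limit of $E_N(t)$ as $t\uparrow1$ equals the limit of the approximants of $E_N$ at $z=1$. The relation \eqref{strip} also holds for the approximants. It is a M\"obius map that depends continuously on $z$ and is nondegenerate at $z=1$. Hence $M$ exists, and
\[
 \lim_{t\uparrow1}\tfrac12(1-t)F(t)=M .
\]
The values $Q_n(1)$ and $R_n(1)$ do not involve $c$. For $\LL=|p|^2\M$ recall that $F_\LL-|p|^2F$ is a Laurent polynomial. If $M=\infty$ and $p(1)\ne0$, then $(1-t)F_\LL(t)$ is unbounded, which is impossible for a measure on $\CC$.

Let $M$ be finite and let $p$ have least degree. Then $\frac12(1-t)F_\LL(t)\to M|p(1)|^2$, and $\sigma=|1-\zeta|^2\LL$ is a positive measure. The moments of $\LL$ grow at most quadratically, so $\LL$ may be applied to the Poisson kernel. Using $|\zeta-t|^2=(1-t)^2+t|1-\zeta|^2$, we obtain
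\[
 \LL[1]-\frac{1-t}{1+t}\re F_\LL(t)=t\int_\CC\frac{d\sigma(\zeta)}{|\zeta-t|^2}.
\]
By Fatou's lemma $\sigma(\{1\})=0$, and the measure $d\mu=|1-\zeta|^{-2}d\sigma$ on $\CC\setminus\{1\}$ is finite.

The functional $\LL-\mu$ annihilates the multiples of $(1-\zeta)^2$, so it has the form $f\mapsto af(1)+bf'(1)$. Its transform is $a\frac{1+t}{1-t}-\frac{2bt}{(1-t)^2}$. The limit as $t\uparrow1$ forces $b=0$ and $a=M|p(1)|^2$.

If $p(1)=0$, then $\LL=\mu$ is positive, and $p/(1-\zeta)$ would satisfy (a) with a smaller degree. Hence $p(1)\ne0$.
\end{proof}

For a positive chain sequence we have $\kappa=0$, $p=1$ and $M=M_0$, as in Theorem A.

\section{Examples}

\noindent{\bf The shape of $K_s$.}
Let $c_n=c$ and $d_n=\rho^2/4$ for all $n$, where $\rho=\rho(s)>1$ and $c^2<\rho^2-1$. Then $\kappa=\infty$ and $r_1=r_\infty=s$. With $\beta=\beta_1$, formula \eqref{strip} gives
\[
 E(z)=\frac{\beta(z)-\sqrt{\beta(z)^2-4\rho^2z}}{4z}.
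\]
Taking the real part of $F$ on the circle, we find that the measure of Theorem \ref{main} on $\CC\setminus K_s$ is
\[
 d\mu=\frac{\sqrt{\rho^2-\big(\cos(\theta/2)-c\sin(\theta/2)\big)^2}}{4\pi\sin(\theta/2)}\,d\theta,\qquad 0<\theta<2\pi .
\]
The two branch points of $E$ correspond to the roots of
\begin{equation}\label{branch}
 (\rho+1)y^2+2cy+\rho-1=0 .
\end{equation}
These roots are non-real and have modulus $s$. As $c$ varies, the branch points run through all of $\partial K_s\setminus\CC$. So no part of the boundary of $K_s$ can be spared.

\medskip
\noindent{\bf The critical radius and the mass.}
Let $d_1,d_2>0$ and $d_n=1/4$ for $n\ge3$. Then $M=1-d_1/(1-2d_2)$.

If $d_2=1/2$, then $\{d_{n+1}\}$ is a positive chain sequence and $M=\infty$. For every $c$, the functional $\M$ is positive off every $K_r$ with $r>0$, but it is not a measure on $\CC$. So one cannot put $r=s$ in Theorem \ref{main}(i).

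If $d_2>1/2$, then $\kappa=1$. For every $c$ there is one exceptional point, and the mass at $z=1$, in the sense of Theorem \ref{finite}, is $M>1$.

\medskip
\noindent{\bf The products in \eqref{prod} are needed.}
One might hope that $\ell(w_k)\le r_k$ for each $k$. This is false. Take $d_1=1$, $d_2=d_4=2$ and all other $d_n=\delta^2$, with $\delta>0$ small. Take $c_1=c_2=1/2$, $c_3=c_4=-1/2$ and all other $c_n=0$. Then $r_\infty=0$.

At $\delta=0$ the matrix $\bJ_\infty$ has the double eigenvalue $\sqrt2$, with eigenvectors $e_1+e_2$ and $e_3+e_4$. First order perturbation theory gives
\[
 \rho(r_2)=\sqrt2-\delta/2+O(\delta^2).
\]
On the other hand $E=(Q_4-2zE_5Q_3)/(R_4-2zE_5R_3)$, and the numerator and denominator have no common zero in $\D$. Locally uniformly in $\D$ we have $E_5=O(\delta^2)$, so the denominator is
\[
 (\beta_1^2-8z)(\beta_3^2-8z)+O(\delta^2).
\]
By \eqref{branch} with $\rho=\sqrt2$ and $c=\pm1/2$, each factor has a simple zero in $\D$ at which $\rho(\ell(z))=\sqrt2$, and these two zeros differ. So $E$ has two poles in $\D$ with $\rho(\ell(z))=\sqrt2+O(\delta^2)$. By Lemma \ref{nec} both occur among the $w_j$. Hence $\ell(w_2)>r_2$ for small $\delta$.

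\begin{thebibliography}{99}

\bibitem{AJ} T.Ya. Azizov and P. Jonas, On locally definitizable matrix functions, preprint, Technische Universit\"at Berlin, 2005.

\bibitem{BRS} C.F. Bracciali, A. Sri Ranga and A. Swaminathan, Para-orthogonal polynomials on the unit circle satisfying three term recurrence formulas, {\em Appl. Numer. Math.} 109 (2016), 19--40; arXiv:1406.0719.

\bibitem{CCRV} K. Castillo, M.S. Costa, A. Sri Ranga and D.O. Veronese, A Favard type theorem for orthogonal polynomials on the unit circle from a three term recurrence formula, {\em J. Approx. Theory} 184 (2014), 146--162; arXiv:1309.0995.

\bibitem{Ch} T.S. Chihara, {\em An Introduction to Orthogonal Polynomials}, Gordon and Breach, 1978.

\bibitem{CFR} M.S. Costa, H.M. Felix and A. Sri Ranga, Orthogonal polynomials on the unit circle and chain sequences, {\em J. Approx. Theory} 173 (2013), 14--32.

\bibitem{DG} P. Delsarte and Y. Genin, The tridiagonal approach to Szeg\H{o}'s orthogonal polynomials, Toeplitz linear systems, and related interpolation problems, {\em SIAM J. Math. Anal.} 19 (1988), 718--735.

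\bibitem{DS} M. Derevyagin and B. Simanek, On Szeg\H{o}'s theorem for a nonclassical case, arXiv:1607.01445.

\bibitem{IR} M.E.H. Ismail and A. Sri Ranga, $R_{II}$ type recurrence, generalized eigenvalue problem and orthogonal polynomials on the unit circle, {\em Linear Algebra Appl.} 562 (2019), 63--90.

\bibitem{Jo} P. Jonas, On locally definite operators in Krein spaces, in: {\em Spectral Theory and its Applications}, Theta, Bucharest, 2003, 95--127.

\bibitem{KL} M.G. Krein and H. Langer, \"Uber einige Fortsetzungsprobleme, die eng mit der Theorie hermitescher Operatoren im Raume $\Pi_\kappa$ zusammenh\"angen. I, {\em Math. Nachr.} 77 (1977), 187--236.

\bibitem{LLS} A. Laptev, M. Loss and L. Schimmer, On a conjecture by Hundertmark and Simon, arXiv:2012.13793.

\bibitem{Si} B. Simon, {\em Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, Amer. Math. Soc., 2005.

\bibitem{Wa} H.S. Wall, {\em Analytic Theory of Continued Fractions}, Van Nostrand, 1948.

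\bibitem{We} H. Weyl, Inequalities between the two kinds of eigenvalues of a linear transformation, {\em Proc. Nat. Acad. Sci. USA} 35 (1949), 408--411.

\end{thebibliography}

\end{document}
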